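# A short proof of uniform-in-time convergence for Markovian agents interacting through a potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budhiraja, Del Moral and Rubenthaler showed that $N$ Markovian agents coupled through a diffusing potential converge to their mean-field limit uniformly in time. We derive this theorem from two algebraic identities and one induction. The proof uses no compactness argument, coupling, preliminary stability theorem or finite-horizon theorem. It needs weaker hypotheses, covers a larger range of parameters, and gives the rate $N^{-1/2}$ with explicit constants. The same computation yields the fixed-point theorem and the uniform convergence of their simulation scheme.

## 1. The model and the known result

For a signed measure $\Delta$, let $\|\Delta\|=\sup_{|f|\le1}|\Delta(f)|$ be its total variation norm. If $\Delta$ is random, put
$$[\Delta]=\sup_{|f|\le 1}\mathbb E|\Delta(f)|\le \mathbb E\|\Delta\|,$$
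where $f$ ranges over deterministic measurable functions.

Let $E\subset\mathbb R^d$ be compact, and let $Q,Q_0$ be Markov kernels on $E$. Let $P,P'$ be Markov kernels on $\mathbb R^d$ with densities $P(x,y),P'(x,y)$ relative to a $\sigma$-finite measure $\ell$. A *field* is an everywhere defined probability density relative to $\ell$. We use the same symbol for a density and its measure, and write $\mu P(y)=\int\mu(dx)P(x,y)$.

Fix $\lambda\ge0$ and $\epsilon\in(0,1]$. In a field $\eta$, an agent moves according to the Markov kernel
$$M^\eta(x,dy)=Q(x,dy)e^{-\lambda(\eta(x)-\eta(y))_+}+Q_0(x,dy)\Big(1-\int Q(x,dz)e^{-\lambda(\eta(x)-\eta(z))_+}\Big).$$

The *particle system* starts from a field $\eta_0^N$ and random points $X_1(0),\dots,X_N(0)\in E$ with any joint law. Given the history $\mathcal F_n$ up to time $n$, the points $X_j(n+1)$ are independent, with laws $M^{\eta_n^N}(X_j(n),\cdot)$. The empirical measure and the field are
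$$m_n^N=\frac1N\sum_{j=1}^N\delta_{X_j(n)},\qquad \eta_{n+1}^N=(1-\epsilon)\eta_n^NP+\epsilon\, m_n^NP'.$$
The deterministic *limit system* is $(m_{n+1},\eta_{n+1})=\Phi(m_n,\eta_n)$, where
$$\Phi(m,\eta)=\big(mM^\eta,\ (1-\epsilon)\eta P+\epsilon\, mP'\big).$$
The error to be estimated is
$$e_n^N=[m_n^N-m_n]+\mathbb E\|\eta_n^N-\eta_n\|.$$

The main theorem of Budhiraja, Del Moral and Rubenthaler is the following. Throughout, references to [1] are to its arXiv version of June 2011.

> **Theorem** ([1, Theorem 1.4]). Under Assumptions 1–5 of [1], there are $\epsilon_0,\lambda_0>0$ such that, for $\epsilon\le\epsilon_0$ and $\lambda\le\lambda_0$:
>
> (i) for arbitrary initial conditions, $e_n^N\to0$ as $\min(n,N)\to\infty$;
>
> (ii) if $[m_0^N-m_0]\to0$ and $\|\eta_0^N-\eta_0\|_\infty\to0$, then $\sup_{n\ge0}e_n^N\to0$ as $N\to\infty$.

The thresholds are those of [1, Theorem 1.3], which states that $\Phi$ has a unique fixed point.

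The proof in [1] first establishes finite-horizon convergence. It then proves stability of $\Phi$ through a second-order recursion, and refines this to a Lipschitz bound for the iterates of $\Phi$. Next it telescopes the error along those iterates. Each term is controlled by propagating Lipschitz regularity through the kernels and using Arzelà–Ascoli nets. No rate in $N$ is stated.

I know of no other proof of this theorem. Later work obtains uniform Wasserstein estimates for different agent dynamics, in discrete time [2, 3] and in continuous time [4]. General results for nonlinear Markov chains [5, 6] derive uniform estimates from stability or contraction hypotheses on the limit dynamics, which would still have to be verified here. Tenaglia and Tanzi [7] obtain the rate $N^{-1/2}$ for Lipschitz coupled maps with additive noise, a model without an evolving field.

## 2. The new result

We use three hypotheses.

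* **(H1)** There are $q\in(0,1]$ and a probability measure $\ell_1$ with $Q(x,\cdot)\ge q\ell_1$ for all $x\in E$.
* **(H2)** The densities $P(x,y)$ and $P'(x,y)$ are bounded by a constant $B$.
* **(H3)** There are measures $\rho,\nu$, each of mass at most $K<\infty$, with $Q(x,\cdot)+Q_0(x,\cdot)\le\rho$ and $P'(x,\cdot)\le\nu$ for all $x\in E$.

In particular, $K\ge1$ and $M^\eta(x,\cdot)\le\rho$ for every field $\eta$.

**The assumptions of [1] imply these hypotheses.** (H1) is Assumption 2, and (H2) is part of Assumptions 1 and 3. Assumptions 4(2) and 5 provide, for each $T\in\{P',Q,Q_0\}$, a constant $c$ and a probability measure $p$ such that
$$|T(x,A)-T(x',A)|\le c|x-x'|\,p(A)\qquad(x,x'\in E).$$
Fixing $x_0\in E$, we get $T(x,\cdot)\le T(x_0,\cdot)+c\operatorname{diam}(E)\,p$. This gives (H3).

Set
$$\alpha=qe^{-\lambda B},\qquad \gamma=\alpha-2\lambda B,\qquad \theta=1-\epsilon\gamma/2 .$$

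**Theorem 1.** *Assume (H1)–(H3) and $\gamma>0$. For every $\epsilon\in(0,1]$, all initial conditions and all $n,N\ge1$,*
$$e_n^N\le\frac{4K}{\gamma\sqrt N}+4\theta^{n-1}\min\Big\{2,\ Ke_0^N+4\lambda\|\eta_0^N-\eta_0\|_\infty\Big\}.$$

If $\lambda\le q/(3B)$, then $\gamma\ge q(e^{-1/3}-2/3)>0$. So Theorem 1 gives the theorem of [1] with
$$\epsilon_0=1,\qquad\lambda_0=q/(3B).$$
Part (i) follows from the first entry of the minimum. Part (ii) follows from the second, because its hypotheses give $e_0^N\to0$ by Scheffé's lemma.

**The parameter range.** The proof of [1, Lemma 2.3] requires some $\vartheta\in(0,1)$ with
$$\frac{\max\{1-\epsilon,\ 1-\alpha+\epsilon\beta\}}{\vartheta}+\frac{4\lambda B}{\vartheta^2}\le1,$$
where $\beta\ge0$ is a contraction coefficient of $P'$. This forces $4\lambda B<\min\{\epsilon,q\}$. Our range therefore contains every pair $(\epsilon,\lambda)$ covered by that argument.

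That argument also needs $\lambda$ to shrink with $\epsilon$, although the theorem is stated on a rectangle of parameters. Theorem 1 proves it on a rectangle, as stated.

## 3. Proof of Theorem 1

### Elementary estimates

**(a) Mixing.** If $\eta\le B$ and $\Delta$ has total mass zero, then
$$\|\Delta M^\eta\|\le(1-\alpha)\|\Delta\|.$$
Indeed, $\Delta M^\eta=\Delta(M^\eta-\alpha\ell_1)$. By (H1), the kernel $M^\eta-\alpha\ell_1$ is nonnegative, and it has mass $1-\alpha$.

**(b) Changing the field.** For a probability measure $m$ and fields $\eta,\zeta$,
$$\|m(M^\eta-M^\zeta)\|\le2\lambda\int|\eta-\zeta|\,d(m+mQ).$$
To see this, take $|f|\le1$ and write
$$M^\eta f(x)=Q_0f(x)+\int Q(x,dy)\,e^{-\lambda(\eta(x)-\eta(y))_+}\big(f(y)-Q_0f(x)\big).$$
The last factor is bounded by $2$ in absolute value, and $u\mapsto e^{-\lambda u_+}$ is $\lambda$-Lipschitz.

**(c) Sampling.** If $\mu$ is the empirical measure of $N$ independent points, then
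$$[\mu-\mathbb E\mu]\le N^{-1/2},$$
because $\operatorname{Var}\mu(f)\le1/N$ for $|f|\le1$.

**(d) Domination.** Let $T$ be a deterministic kernel with $T(x,\cdot)\le\tau$ for all $x\in E$, where $\tau$ has mass at most $K$. Every random signed measure $\Delta$ on $E$ satisfies
$$\mathbb E\|\Delta T\|\le K[\Delta].$$
Indeed, $0\le T(\cdot,A)\le\tau(A)$, so for any finite partition $(A_i)$,
$$\mathbb E\sum_i|\Delta T(A_i)|\le\sum_i\tau(A_i)\,[\Delta]\le K[\Delta].$$
Apply monotone convergence along refining partitions that generate the Borel sets.

**(e) A norm for field errors.** For a random function $h$, define
$$|h|_*=\max\Big\{\mathbb E\|h\|,\ \frac2B\sup_y\mathbb E|h(y)|\Big\},\qquad\text{where }\|h\|=\int|h|\,d\ell .$$
Note that the supremum is outside the expectation. If $\Delta$ is a random signed measure of total mass zero, carried by $E$ in the second inequality, then
$$|\Delta P|_*\le\mathbb E\|\Delta\|,\qquad |\Delta P'|_*\le\min\{\mathbb E\|\Delta\|,\ K[\Delta]\}.$$
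For the first entry of the maximum, use (d) and the fact that Markov kernels do not increase total variation. For the second, let $T\in\{P,P'\}$. By (H2),
$$\mathbb E|\Delta T(y)|=\mathbb E\big|\Delta\big(T(\cdot,y)-B/2\big)\big|\le\tfrac B2[\Delta].\tag{1}$$

### Step 1: two identities

For $n\ge1$, let $\pi_n=m_{n-1}^NM^{\eta_{n-1}^N}$ be the conditional mean of $m_n^N$ given $\mathcal F_{n-1}$, and let $\Delta_n=m_n^N-\pi_n$. Put
$$h_n=\eta_n^N-\eta_n,\qquad a_n=\mathbb E\|\pi_n-m_n\|,\qquad b_n=|h_n|_*,\qquad s=K/\sqrt N.$$

Given $\mathcal F_{n-1}$, the points $X_j(n)$ are independent and the field $\eta_n^N$ is already determined. We may therefore apply (c) and (d) conditionally, with $T=M^{\eta_n^N}$ and $\tau=\rho$. This gives
$$[\Delta_n]\le N^{-1/2}\le s,\qquad \mathbb E\|\Delta_nM^{\eta_n^N}\|\le s.\tag{2}$$
In particular, $e_n^N\le a_n+s+b_n$.

The definitions give the identities
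$$\begin{aligned}
\pi_{n+1}-m_{n+1}&=(\pi_n-m_n)M^{\eta_n^N}+m_n\big(M^{\eta_n^N}-M^{\eta_n}\big)+\Delta_nM^{\eta_n^N},\\
h_{n+1}&=(1-\epsilon)h_nP+\epsilon(\pi_n-m_n)P'+\epsilon\Delta_nP'.
\end{aligned}\tag{3}$$

Consider the first line. By (H2), all fields are bounded by $B$ from time $1$ on, so (a) applies to the first term. Since $m_n+m_nQ$ is a *deterministic* measure of mass $2$, (b) and Fubini's theorem bound the expected norm of the second term by
$$4\lambda\sup_y\mathbb E|h_n(y)|\le2\lambda B\,b_n.$$
The third term is bounded in (2).

For the second line, apply (e) to each term, using $K[\Delta_n]\le s$. We obtain, for $n\ge1$,
$$\begin{aligned}
a_{n+1}&\le(1-\alpha)a_n+2\lambda B\,b_n+s,\\
b_{n+1}&\le(1-\epsilon)b_n+\epsilon(a_n+s).
\end{aligned}\tag{4}$$

### Step 2: one induction

Let $r=1-\gamma/2$, so that $1/2\le r\le\theta<1$. Let $t_n=2\theta^{n-1}\max\{a_1,b_1\}$. We claim that
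$$a_n+s\le 2s/\gamma+rt_n,\qquad b_n\le 2s/\gamma+t_n.$$
This holds for $n=1$, since $\gamma\le1$ and $r\ge1/2$. If it holds for $n$, then (4) and $1-\gamma\le r^2\le r\theta$ give
$$\begin{aligned}
a_{n+1}+s&\le(1-\gamma)(2s/\gamma+t_n)+2s\le 2s/\gamma+rt_{n+1},\\
b_{n+1}&\le 2s/\gamma+(1-\epsilon+\epsilon r)t_n=2s/\gamma+t_{n+1}.
\end{aligned}$$
This proves the claim. Adding its two bounds yields
$$a_n+s+b_n\le 4s/\gamma+4\theta^{n-1}\max\{a_1,b_1\}.\tag{5}$$

### Step 3: the initial values

We have $a_1,b_1\le2$, since we compare probability measures and $|h_1|\le B$. Moreover,
$$\begin{aligned}
\pi_1-m_1&=(m_0^N-m_0)M^{\eta_0}+m_0^N\big(M^{\eta_0^N}-M^{\eta_0}\big),\\
h_1&=(1-\epsilon)h_0P+\epsilon(m_0^N-m_0)P'.
\end{aligned}$$
By (d) and (b), $a_1\le Ke_0^N+4\lambda\|h_0\|_\infty$. By (e), $b_1\le Ke_0^N$. Substituting these bounds in (5) proves Theorem 1. ∎

**The rate is optimal under (H1)–(H3).** Take $E=[0,1]$, let $\ell$ be Lebesgue measure, and let all four kernels be the uniform law on $E$. At every time $n\ge2$ the agents are independent and uniform. Testing against $\mathbf 1_{[0,1/2]}$ gives $e_n^N\ge cN^{-1/2}$ for a constant $c>0$.

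## 4. The other long-time results of [1]

The proof of the main theorem is complete. We now obtain the remaining long-time results of [1] from the same inequalities.

### The fixed point

**Corollary 2** (cf. [1, Theorem 1.3 and Corollary 1.5]). *Assume (H1), (H2) and $\gamma>0$. Then $\Phi$ has a unique fixed point $(m_\infty,\eta_\infty)$. If (H3) also holds, then for all initial conditions and all $n,N\ge1$,*
$$[m_n^N-m_\infty]+\mathbb E\|\eta_n^N-\eta_\infty\|\le\frac{4K}{\gamma\sqrt N}+8\theta^{n-1}.$$

*Proof.* In (3), replace the particle system by a second orbit $(m_n',\eta_n')$ of $\Phi$. Then $\pi_n=m_n'$ and $\Delta_n=0$. Thus (4) holds with $s=0$, and (H3) is not needed. By (5),
$$\|m_n'-m_n\|+\max\Big\{\|\eta_n'-\eta_n\|,\ \frac2B\|\eta_n'-\eta_n\|_\infty\Big\}\le8\theta^{n-1}.$$
This gives uniqueness.

Taking $(m_n',\eta_n')=(m_{n+k},\eta_{n+k})$ shows that $m_n$ is Cauchy in total variation, and that $\eta_n$ is Cauchy both uniformly and in $L^1(\ell)$. By (b) and (e), $\Phi$ is continuous for this mode of convergence. Hence the limit is a fixed point.

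For the last assertion, apply Theorem 1 with $(m_0,\eta_0)=(m_\infty,\eta_\infty)$. ∎

### The simulation scheme

The scheme of [1] starts from $\tilde\eta_0=\eta_0$ and $N$ independent agents with law $m_0$. The agents move as before, now in the field $\tilde\eta_n$. Write $\tilde m_n$ for their empirical measure. The field is updated by
$$\tilde\eta_{n+1}=(1-\epsilon)\sigma_nP+\epsilon\,\tilde m_nP'.$$
Here, given $\mathcal F_n$, $\sigma_n$ is the empirical measure of $L$ independent draws from $\tilde\eta_n$, made independently of the agents' moves. In [1], $L=N$. Let
$$\tilde e_n=[\tilde m_n-m_n]+\mathbb E\|\tilde\eta_n-\eta_n\|.$$

**Corollary 3** (cf. [1, Theorems 1.7 and 1.9]). *Assume (H1)–(H3) and $\gamma>0$. There are numbers $\delta_L$, independent of $n$ and $N$, such that $\delta_L\to0$ as $L\to\infty$ and*
$$\sup_{n\ge0}\tilde e_n\le\frac8\gamma\Big(\frac K{\sqrt N}+\frac{\delta_L}\epsilon\Big).$$

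*Proof.* The only new term in (3) is $(1-\epsilon)R_n$ in the second line, where $R_n=(\sigma_n-\tilde\eta_n)P$. To bound it, consider the finite measure
$$H=\sum_{k\ge0}(1-\epsilon)^k(\eta_0+\epsilon\nu)P^k,\qquad\text{which satisfies}\quad H=\eta_0+\epsilon\nu+(1-\epsilon)HP.$$
Since $\mathbb E\tilde\eta_{n+1}\le(1-\epsilon)(\mathbb E\tilde\eta_n)P+\epsilon\nu$ as measures, induction gives $\mathbb E\tilde\eta_n\le H$ for all $n$.

The function $g(y)=HP(y)$ is $\ell$-integrable. Given $\mathcal F_n$, the quantity $\sigma_nP(y)$ is an average of $L$ independent variables in $[0,B]$, each with mean $\tilde\eta_nP(y)$. Hence
$$\mathbb E|R_n(y)|\le2g(y),\qquad \mathbb E\,R_n(y)^2\le Bg(y)/L.$$
Together with (c) and (1), these bounds give
$$|R_n|_*\le\delta_L:=L^{-1/2}+\int\min\big\{2g,\sqrt{Bg/L}\big\}\,d\ell .$$
By dominated convergence, $\delta_L\to0$.

The bounds (2) still hold, by conditioning on $\sigma_{n-1}$ as well as $\mathcal F_{n-1}$. Therefore (4) holds with $s=K/\sqrt N+\delta_L/\epsilon$. We have $\tilde e_0\le N^{-1/2}$ and $h_0=0$. So Step 3, with the extra term $(1-\epsilon)R_0$, gives $a_1,b_1\le s$. Now (5) gives $\tilde e_n\le4s/\gamma+4s\le8s/\gamma$ for $n\ge1$. ∎

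For the scheme, [1] assumes that $P$ and $P'$ are Gaussian. Their densities are then bounded, and $\sup_{x\in E}P'(x,\cdot)$ is integrable, so they meet the requirements of (H2) and (H3). Corollary 3 thus contains [1, Theorem 1.7] and extends it beyond Gaussian kernels. The error in [1, Theorem 1.9] is at most $e_n^N+\tilde e_n$, so that theorem follows as well.

The finite-horizon results of [1], which have different hypotheses, are neither used nor reproved here.

## 5. Sources of the ideas

Estimate (a) is Doeblin's argument. Versions of (a), (b), (c) and (1) appear in [1]. So do two observations used in Step 1: the field at time $n$ is determined at time $n-1$, and one further transition makes a sampling error small in total variation.

Centering an empirical measure at its conditional mean is standard in particle methods [8]. Keeping the deterministic flow on one side of a perturbation estimate is also used in [6]. Summing or integrating pointwise sampling bounds, as in (d) and Corollary 3, is familiar from $L^1$ density estimation [9].

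The simplification comes from three choices.

1. Domination replaces the Lipschitz estimates and the Arzelà–Ascoli nets.
2. The first identity in (3) integrates the field error against a deterministic measure. It is therefore enough to control $\sup_y\mathbb E|h_n(y)|$, and no supremum of a random field has to be estimated.
3. The norm $|\cdot|_*$ closes the estimates in a single time step. Stability and particle approximation then follow from the same recursion (4), with $s=0$ and $s>0$ respectively.
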